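# Powers of the obstruction to splitting supermoduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega$ be the primary obstruction to splitting the moduli space of super Riemann surfaces of genus $g$. We prove that $\omega^{g-2}\neq0$ for both spin parities. Consequently, in every cover of supermoduli space by holomorphically projected open sets, some $g-1$ sets have a common point. This is optimal for $g\le5$, and for all $g$ if Looijenga's affine covering conjecture holds. The bound persists if we only ask that the Torelli map extend holomorphically to each set. We also decide the splitting problem for smooth curves with any number of Neveu–Schwarz and Ramond punctures: supermoduli space is split, or projected, exactly when the underlying moduli space of curves is affine.

## 1. Introduction

Every smooth supermanifold is split, by the Batchelor–Gawędzki theorem. Covolo, Grabowski and Poncin [CGP] proved the same for smooth $\mathbb Z_2^n$-supermanifolds. Their main step glues local projections onto the reduced space into a global one, using the vanishing of an $H^1$. In the holomorphic category this step can fail. The central example is supermoduli space, the domain of integration of superstring perturbation theory, where a projection is what allows one to integrate out the odd moduli. We determine exactly when this space has a projection, and we bound how many local projections are needed when it has none.

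Let $\mathfrak M_{g,n,r}$ be the complex analytic moduli stack of smooth super Riemann surfaces of genus $g$ with $n$ Neveu–Schwarz and $r$ Ramond punctures [FKP1]. Here $r$ is even, $N=n+r$, and $2g-2+N>0$. Its reduction parametrizes pointed curves with a square root of $K$ twisted by the Ramond points.

For $r=0$ and $g\ge1$ there are two components, distinguished by spin parity. For $r>0$ there is one, because moving a Ramond point around loops permutes the square roots transitively. We write $\mathfrak M_g^\pm$ for the unpunctured components and $\mathcal S_g^\pm$ for their reductions. We write $\mathcal M_{g,N}$ for the stack of pointed curves and $M_{g,N}$ for its coarse space.

A supermanifold $X$ is *projected* if it retracts holomorphically onto $X_{\rm red}$. Split supermanifolds are projected. Let $\mathcal J$ be the ideal generated by odd functions and put $E_X=\mathcal J/\mathcal J^2$. The primary obstruction to a projection is a class
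$$\omega\in H^1(X_{\rm red},T\otimes\Lambda^2E_X).$$

### Previous results

Donagi and Witten [DW1, DW2] proved non-projectedness for $g\ge5$ without punctures, and for even spin with $r=0$ and $1\le n\le g-1$. Donagi and Ott [DO] proved it for $n=0$, $r>0$ and $g\ge 5r/2+1$. Donagi and Noja [DN] treated $\mathfrak M_4^+$. Corrêa and Noja [CN] treated the unpunctured compactifications.

The strongest unpunctured result is due to Corrêa, Donagi and Noja [CDN]: $\omega\ne0$ on $\mathfrak M_g^\pm$ for every $g\geq3$. All these theorems say that one projected chart does not suffice.

### New results

Cup and wedge products define powers
$$\omega^k\in H^k(X_{\rm red},\Lambda^kT\otimes\Lambda^{2k}E_X).$$
Let $j:\mathcal S_g^\pm\to\mathcal A_g$ be the Torelli map to the stack of principally polarized abelian varieties. The class $o(j)=dj(\omega)$ obstructs the extension of $j$ to supermoduli space.

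**Theorem A.** *For every $g\ge2$ and both parities, $o(j)^{g-2}\neq0$ on $\mathfrak M_g^\pm$. In particular $\omega^{g-2}\ne0$. If $\mathfrak M_g^\pm$ is covered by open sets to each of which $j$ extends holomorphically, then some $g-1$ of these sets have a common point.*

The super period matrix extends $j$ on the even component, but it has poles along the theta-null divisor (see [FKP2]). By Theorem A, for $g\ge3$ there is no pole-free substitute on either component.

**Theorem B.** *Let $g\ge2$ and $N\ge1$. On every component of $\mathfrak M_{g,n,r}$ we have $\omega^k\ne0$ for $k=\max\{1,\lfloor (g-1)/2\rfloor\}$.*

Let $\nu(X)$ be the least $m$ such that $X$ has a cover by projected open sets with each point in at most $m$ members. Thus $\nu(X)=1$ exactly when $X$ is projected.

**Corollary C.** *For $g\geq2$,*
$$g-1\le\nu(\mathfrak M_g^\pm)\le3g-2 .$$
*The lower bound is attained for $g\le5$. It is attained for every $g$ for which $M_g$ is a union of $g-1$ affine open sets, as Looijenga conjectured. For $N\geq1$, each component $X$ of $\mathfrak M_{g,n,r}$ satisfies*
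$$\max\{2,\lceil g/2\rceil\}\le\nu(X)\le3g-1 .$$

**Corollary D.** *For any component $X$ of any $\mathfrak M_{g,n,r}$, the following are equivalent:*

1. *$X$ is split.*
2. *$X$ is projected.*
3. *$\omega=0$.*
4. *$g\le1$ or $(g,N)=(2,0)$.*
5. *$M_{g,N}$ is affine.*

The lower bounds also apply to algebraic projections, by analytification, and to finite étale covers, by the trace map. They apply as well to the holomorphic $\mathbb Z_2^2$-manifold $TX$, one of the basic examples in [CGP], since a projection of $TX$ restricts to its zero section. We do not claim that the exponent in Theorem B is optimal.

### Method and credit

We build a tower of families by repeatedly attaching a supertorus with odd spin structure at a moving point. Supertranslations do not commute, so the modulus of the new torus does not lift to a function on the new base. The failure is measured by the Chern class of the old spin bundle, and these classes multiply along the tower.

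Elliptic tails and constant Laurent coefficients are also used in [CDN], with a different test class. Our tower is a holomorphic analogue of Mess's subgroups of mapping class groups [Me]. Lemma 1 is the classical Lusternik–Schnirelmann cup-length argument. Step 2 of Proposition 4 adapts the pointed calculation of Donagi and Witten. That $M_g$ has coherent cohomological dimension at least $g-2$ was proved by Fullarton and Putman [FuP]. Our proofs do not use the earlier non-projectedness theorems.

## 2. Obstruction classes

Let $X$ be a complex supermanifold or a smooth Deligne–Mumford superstack. In the latter case we work étale locally.

Let $u:X_{\rm red}\to Z$ be a holomorphic map to an ordinary manifold or smooth Deligne–Mumford stack. Locally $u$ extends to $X$. Modulo $\mathcal J^3$, two extensions differ by a derivation with values in $\mathcal J^2/\mathcal J^3=\Lambda^2E_X$. These differences define
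$$o(u)\in H^1(X_{\rm red},u^*T_Z\otimes\Lambda^2E_X).$$
By definition $\omega=o(\mathrm{id})$. Composing local extensions gives
$$o(u)=du(\omega),\qquad f^*o(u)=o(u\circ f_{\rm red})\tag{1}$$
for every morphism $f:Y\to X$. Here $f^*$ includes the natural map $f_{\rm red}^*E_X\to E_Y$.

If $u$ is a function, then $o(u)\in H^1(\Lambda^2E_X)$ is represented by the differences of local even lifts of $u$. For functions $a_1,\dots,a_k$ on $Z$, anticommutativity in degree one gives
$$\langle da_1\wedge\dots\wedge da_k,\;o(u)^k\rangle=k!\;o(a_1\circ u)\cdots o(a_k\circ u).\tag{2}$$

**Lemma 1.** *Suppose $o(u)^k\ne0$ and $u$ extends to each member of an open cover of $X$. Then some $k+1$ members have a common point. In particular, $\omega^k\ne0$ implies $\nu(X)\ge k+1$.*

*Proof.* The extensions give a Čech cocycle for $o(u)$ on this cover. The map from Čech cohomology to sheaf cohomology is multiplicative, so $o(u)^k$ comes from the degree $k$ Čech cohomology of the same cover. That group is computed by alternating cochains. It therefore vanishes if no $k+1$ distinct members meet. ∎

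**Lemma 2.** *Let $\rho:\mathbb L\to M$ be a holomorphic line bundle, $O\subset\mathbb L$ an open neighbourhood of the zero section $M$, and $\mathcal G$ a vector bundle on $M$. If $\xi\in H^k(O,\rho^*\mathcal G)$ restricts to a nonzero class on $M$, then it restricts to a nonzero class on $O\setminus M$.*

*Proof.* Let $e:O\setminus M\to O$ and $i:M\to O$ be the inclusions. A polydisc minus a coordinate hyperplane is Stein, so the higher direct images of $\rho^*\mathcal G$ under $e$ vanish. Hence
$$H^k(O\setminus M,\rho^*\mathcal G)=H^k(O,e_*e^*\rho^*\mathcal G).$$
Taking the constant Laurent coefficient along the fibres of $\rho$ does not depend on a trivialization of $\mathbb L$. It defines a map of sheaves of vector spaces $e_*e^*\rho^*\mathcal G\to i_*\mathcal G$, which on $\rho^*\mathcal G$ is restriction to $M$. So in cohomology, restriction to $M$ factors through restriction to $O\setminus M$. ∎

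## 3. Projective atlases and frames

Superconformal coordinates $(z|\theta)$ are those in which the odd distribution is generated by $\partial_\theta+\theta\partial_z$. The connected supergroup $G=OSp(1|2)$ acts superconformally on $\mathbb P^{1|1}$ [Ma, Ch. 2]. Its reduced group $SL_2(\mathbb C)$ acts by
$$(z|\theta)\mapsto\Big(\frac{pz+q}{\ell(z)}\,\Big|\,\frac{\theta}{\ell(z)}\Big),\tag{3}$$
where the polynomial $\ell$, of degree at most one, is given by the second row of the matrix.

We use the following elements of $G$, with $a,\lambda$ even and $c$ odd:
$$\iota(z|\theta)=(-1/z\,|\,\theta/z),\qquad t_{a,c}(w|\psi)=(w+a+\psi c\,|\,\psi+c),\qquad d_\lambda(w|\psi)=(\lambda^2w\,|\,\lambda\psi).$$
Direct substitution gives $t_{a,c}t_{a',c'}=t_{a+a'+c'c,\;c+c'}$ and
$$d_\lambda t_{a,c}d_\lambda^{-1}=t_{\lambda^2a,\lambda c},\qquad t_{a,c}\,t_{\tau,\delta}\,t_{a,c}^{-1}=t_{\tau+2\delta c,\;\delta}.\tag{4}$$
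The stabilizer of the point $\infty=\iota(0|0)$ is $H=\{t_{a,c}d_\lambda\}$.

A *projective atlas* on a family $\mathcal X\to B$ of super Riemann surfaces is a system of relative superconformal coordinates $(z_\alpha|\theta_\alpha)$, on open sets $U_\alpha$, whose transitions are locally given by $G$-valued functions on $B$. A single split super Riemann surface has one: take projective coordinates $z_\alpha$ from uniformization and $\theta_\alpha=\sqrt{dz_\alpha}$.

A *frame* at a point $x$ of $\mathcal X$ is a germ of a projective chart on the fibre that sends $x$ to $\infty$. Points are understood in the sense of the functor of points. Each chart gives a frame
$$\phi_{\alpha,x}=\iota\circ t_{z_\alpha(x),\theta_\alpha(x)}^{-1}\circ(z_\alpha|\theta_\alpha).$$
On overlaps, $\phi_{\alpha,x}=h_{\alpha\beta}(x)\phi_{\beta,x}$ for an $H$-valued cocycle
$$h_{\alpha\beta}=t_{a_{\alpha\beta},c_{\alpha\beta}}\,d_{\lambda_{\alpha\beta}}$$
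on $\mathcal X$. The cocycle condition implies
$$\lambda_{\alpha\gamma}=\lambda_{\alpha\beta}\lambda_{\beta\gamma},\qquad c_{\alpha\gamma}=c_{\alpha\beta}+\lambda_{\alpha\beta}c_{\beta\gamma}.\tag{5}$$

Over $B_{\rm red}$, the transition from chart $\beta$ to chart $\alpha$ has the form (3), with denominator $\ell=\ell_{\alpha\beta}$. Write $(z|\theta)$ for the $\beta$-coordinates and $(u|\vartheta)$ for their values at $x$. The odd components of the two frames are
$$\psi_\beta=\frac{\theta-\vartheta}{z-u},\qquad \psi_\alpha=\frac{\ell(u)\theta-\ell(z)\vartheta}{z-u}=\ell(u)\psi_\beta-\ell'\vartheta .$$
Thus, modulo the odd functions of $B$,
$$\lambda_{\alpha\beta}=\ell_{\alpha\beta}(z_\beta),\qquad c_{\alpha\beta}=-\ell_{\alpha\beta}'\,\theta_\beta.\tag{6}$$

## 4. Proof of Theorem A

A *marking* of a family is a locally constant symplectic basis of the first homology of its fibres. It determines the ordinary period matrix $\Omega$, a holomorphic map from $B_{\rm red}$ to Siegel space.

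**Proposition 3.** *For every $g\geq2$ and either parity, there is a marked family $\mathcal X\to B$ of unpunctured super Riemann surfaces of that genus and parity, with a projective atlas, such that $B$ has odd dimension $2g-4$ and*
$$\xi:=o(\Omega_{33})\,o(\Omega_{44})\cdots o(\Omega_{gg})\neq0\quad\text{in }H^{g-2}(B_{\rm red},\det E_B).$$

This implies Theorem A. Let $f:B\to\mathfrak M_g^\pm$ be the classifying map. Siegel space is étale over $\mathcal A_g$, so (1) identifies $f^*o(j)$ with $o(\Omega)$. By (2), $o(\Omega)^{g-2}\ne0$. Hence $o(j)^{g-2}\neq0$. This class is the image of $\omega^{g-2}$, and Lemma 1 gives the statement about covers.

*Proof of Proposition 3.* For $g=2$, take a single split surface of the required parity. The empty product is $1$.

Suppose $\pi:\mathcal X\to B$ has been constructed in genus $g\ge2$, and put $\mathcal C=\mathcal X_{\rm red}$. We construct a family of genus $g+1$ and opposite parity.

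**Step 1: the new base.** Let $\mathbb U=\{\operatorname{Im}\tau>1\}$. Glue the supermanifolds $U_\alpha\times\mathbb C\times\mathbb U\times\mathbb C^{0|1}$, with fibre coordinates $(\varepsilon_\alpha,\tau_\alpha|\zeta_\alpha)$, by
$$\varepsilon_\beta=\lambda_{\alpha\beta}\varepsilon_\alpha,\qquad \zeta_\beta=\lambda_{\alpha\beta}\zeta_\alpha,\qquad \tau_\alpha=\tau_\beta+2\zeta_\alpha c_{\alpha\beta}.\tag{7}$$
By (5) these satisfy the cocycle condition. We obtain a supermanifold $Y\to\mathcal X$ of odd dimension $2g-2$.

Let $W\subset Y$ be the locus $\varepsilon=0$. Then $W_{\rm red}=\mathcal C\times\mathbb U$. Forgetting $\varepsilon$ makes $Y$ an even line bundle $\rho:Y\to W$. In particular $E_Y=\rho^*E_W$.

**Step 2: the tori.** On $Y\setminus W$, the odd function $\delta=\zeta_\alpha/\varepsilon_\alpha$ is independent of $\alpha$. The cocycle
$$n_{\alpha\beta}=d_{\varepsilon_\alpha}h_{\alpha\beta}d_{\varepsilon_\beta}^{-1}=t_{\varepsilon_\alpha^2a_{\alpha\beta},\;\varepsilon_\alpha c_{\alpha\beta}}$$
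takes values in supertranslations. It commutes with $t_{1,0}$. By (4) and (7),
$$n_{\alpha\beta}\,t_{\tau_\beta,\delta}\,n_{\alpha\beta}^{-1}=t_{\tau_\alpha,\delta}.$$
So the supertori $\mathbb C^{1|1}/\langle t_{1,0},t_{\tau_\alpha,\delta}\rangle$ glue to a family $\mathcal E\to Y\setminus W$ with a projective atlas. Their spin bundles are trivial, hence odd.

**Step 3: sewing.** Let $\mathcal P\to\mathcal X$ be the $\mathbb P^{1|1}$-bundle with cocycle $h_{\alpha\beta}$. The maps $(x,y)\mapsto\phi_{\alpha,x}(y)$ glue to an isomorphism $\phi$ from a neighbourhood of the diagonal in $\mathcal X\times_B\mathcal X$ onto a neighbourhood of the section $\infty$ of $\mathcal P$.

The space $\mathcal P_{\rm red}\setminus\infty$ is an affine line bundle over $\mathcal C$. Choose a continuous origin and a continuous Hermitian norm on it. After rescaling the norm by a positive function, the set $\{\|w\|\ge1\}\cup\infty$ lies in the image of $\phi$.

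The dilation $d_{\varepsilon_\alpha}$ sends $\{\|w\|\le2\}$ to a Euclidean disc. Its radius $R$ is independent of $\alpha$, since $n_{\alpha\beta}$ reduces to a translation. The function $R$ extends continuously by zero to $W_{\rm red}$. Put
$$O=\{R<1/2\}\subset Y,\qquad B'=O\setminus W.$$
Over $B'$ the disc embeds in the torus, because $\operatorname{Im}\tau>1$.

Remove the closed disc $\phi^{-1}(\{\|w\|\ge2\}\cup\infty)$ from $\mathcal X\times_BB'$. Remove the image of $\{\|w\|\le1\}$ from $\mathcal E$. Glue the remaining families along the annulus $1<\|w\|<2$ by the maps $d_{\varepsilon_\alpha}\phi_{\alpha,x}$. These maps are compatible by the definition of $n_{\alpha\beta}$.

The result is a family $\mathcal X'\to B'$ of smooth compact super Riemann surfaces of genus $g+1$. It has a projective atlas, since the gluing maps lie in $G$. Its parity is opposite to that of $\mathcal X$, since parity is the Arf invariant and adds under connected sum [At, Jo]. The old marking and the two standard cycles of the torus give it a marking.

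Near $\varepsilon=0$, the underlying curves form the usual plumbing family $w\,(z-z(x))=-\varepsilon^2$ at a separating node. Their period matrix $\Omega'$ therefore extends holomorphically to $O_{\rm red}$, with
$$\Omega'|_{W_{\rm red}}=\begin{pmatrix}\Omega&0\\0&\tau\end{pmatrix};\tag{8}$$
see [Fa, Ch. III].

**Step 4: the product.** By (8), the class
$$\xi'=o(\Omega'_{33})\cdots o(\Omega'_{g+1,g+1})\in H^{g-1}(O_{\rm red},\rho^*\det E_W)$$
is defined on all of $O$. We must show that it is nonzero on $B'$. By Lemma 2, it suffices to show that it is nonzero on $W$. By (1) and (8), its restriction to $W$ is $\pi^*\xi\cdot o(\tau)$.

Restrict this cohomology class further to $\mathcal C=\mathcal C\times\{2i\}$. The quotient $E_W/\pi^*E_B$ has local basis $\zeta_\alpha,\theta_\alpha$. By (3), (6) and (7),
$$\zeta_\alpha\theta_\alpha=\ell_{\alpha\beta}^{-2}\,\zeta_\beta\theta_\beta,\qquad dz_\alpha=\ell_{\alpha\beta}^{-2}\,dz_\beta .$$
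So $\zeta_\alpha\theta_\alpha\mapsto dz_\alpha$ identifies the determinant of this quotient with the relative canonical bundle $K_\pi$ of $\mathcal C\to B_{\rm red}$. Hence
$$\det E_W|_{\mathcal C}=\pi^*\det E_B\otimes K_\pi .$$

Since $\xi$ has top exterior degree in $E_B$, our class equals $\pi^*\xi\cup\gamma$, where $\gamma$ is the image of $o(\tau)$ in $H^1(\mathcal C,K_\pi)$. The functions $\tau_\alpha$ are local lifts of $\tau$. By (6) and (7), $\gamma$ is therefore represented by
$$\tau_\alpha-\tau_\beta\equiv-2\,\frac{\ell'_{\alpha\beta}}{\ell_{\alpha\beta}}\,\zeta_\beta\theta_\beta\ \longmapsto\ -2\,d\log\ell_{\alpha\beta}.$$
The $\ell_{\alpha\beta}$ are transition functions of the spin bundle, which has degree $g-1\ne0$ on each fibre. So the fibre integral of $\gamma$ is a nonzero constant.

Finally, consider integration along the fibres,
$$H^{g-1}(\mathcal C,\pi^*\det E_B\otimes K_\pi)\longrightarrow H^{g-2}(B_{\rm red},\det E_B).$$
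By the projection formula it sends $\pi^*\xi\cup\gamma$ to a nonzero multiple of $\xi$. This completes the induction. ∎

## 5. Proof of Theorem B

We first find an obstruction on a family of genus two surfaces carrying a local coordinate. The coordinate then lets us insert arbitrary punctures.

### 5.1 A framed family of genus two

Fix a genus two spin curve $(C,L)$ of either parity, so that $h^0(L)\le1$. Let $u:C\to\mathcal M_{2,1}$ be the map $x\mapsto(C,x)$, and put $\mathcal T=u^*T_{\mathcal M_{2,1}}$. There is an exact sequence
$$0\to T_C\to\mathcal T\to\mathcal O^{3}\to0.\tag{9}$$

**Proposition 4.** *There is a family $\mathcal X\to\mathbb C^{0|2}$ with reduction $(C,L)$ and a projective atlas, and a relatively compact open subset $\mathcal U$ of its bundle of frames, with the following property. Put $U=\mathcal U_{\rm red}$ and $\mathcal G=\mathcal T\otimes\Lambda^2E_{\mathcal U}$. Let $\xi\in H^1(U,\mathcal G)$ be the obstruction class of the map $U\to C\to\mathcal M_{2,1}$. Then for every $k\ge1$,*
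$$\xi\boxtimes\dots\boxtimes\xi\ne0\quad\text{in }H^k(U^k,\mathcal G^{\boxtimes k}).$$

*Proof.* **Step 1: the family.** Choose a projective atlas on the split surface, subordinate to a good cover. The even and odd parts of the Lie algebra of $G$ give local systems $\mathfrak g_0,\mathfrak g_1$ on $C$. Sections of $\mathfrak g_1$ are the vector fields $v(z)(\partial_\theta-\theta\partial_z)$ with $v''=0$. There are exact sequences
$$0\to\mathfrak g_1\to L^{-1}\xrightarrow{\partial_z^2}L^3\to0,\qquad 0\to\mathfrak g_0\to L^{-2}\xrightarrow{\partial_z^3}L^4\to0 .$$
Since $H^1(L^3)=H^1(L^4)=0$, the map $H^1(\mathfrak g_1)\to H^1(L^{-1})$ is onto, and $H^2(\mathfrak g_0)=0$.

Lift a basis $\kappa_1,\kappa_2$ of $H^1(L^{-1})$ to $\mathfrak g_1$-valued cocycles $v^1,v^2$. Compose the transition maps with the exponentials of $v=\eta_1v^1+\eta_2v^2$, where $\eta_1,\eta_2$ are the coordinates of $\mathbb C^{0|2}$. The cocycle condition fails by $\eta_1\eta_2$ times a $\mathfrak g_0$-valued 2-cocycle. This can be corrected because $H^2(\mathfrak g_0)=0$.

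We obtain a family $\mathcal X$ with a projective atlas. Its transitions are the old ones followed by
$$z\mapsto z+\theta v+\eta_1\eta_2(\cdots),\qquad\theta\mapsto\theta+v\pmod{\mathcal J^3}.\tag{10}$$

**Step 2: the obstruction on $\mathcal X$.** Put $E=E_{\mathcal X}$, $V=\langle\eta_1,\eta_2\rangle$ and $\kappa=\sum\eta_i\otimes\kappa_i\neq 0$. We have exact sequences
$$0\to V\otimes\mathcal O\to E\to L\to0,\qquad 0\to\Lambda^2V\otimes\mathcal O\to\Lambda^2E\to V\otimes L\to0.$$
By (10), the first has extension class $\pm\kappa$. Also by (10), the image of $\omega_{\mathcal X}$ in
$$H^1(T_C\otimes V\otimes L)=V\otimes H^1(L^{-1})$$
is $\pm\kappa$.

We claim that $H^0(\Lambda^2E)=\Lambda^2V$. This is clear if $h^0(L)=0$. Otherwise let $s$ span $H^0(L)$. Multiplication by $s$ maps $H^1(L^{-1})$ onto $H^1(\mathcal O)$, so $s\kappa_1,s\kappa_2$ is a basis of $H^1(\mathcal O)$. The connecting map
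$$\eta\otimes s\longmapsto\pm\sum_i(\eta\wedge\eta_i)\otimes s\kappa_i$$
is therefore injective, which proves the claim.

Suppose that $o(u)=0$ in $H^1(\mathcal T\otimes\Lambda^2E)$. By (9), $\omega_{\mathcal X}$ is then the coboundary of a section of $\mathcal O^3\otimes\Lambda^2E$. By the claim, it comes from $H^1(T_C\otimes\Lambda^2V)$. Its image $\pm\kappa$ would then vanish, a contradiction. So $o(u)\ne0$.

**Step 3: the odd direction of a frame.** Let $P\to\mathcal X$ be the principal $H$-bundle of frames. Write a frame as $t_{b,0}\,d_\mu\,t_{0,\chi_\alpha}\,\phi_{\alpha,x}$. By (4),
$$\chi_\beta=\lambda_{\alpha\beta}^{-1}(\chi_\alpha+c_{\alpha\beta}).$$
Thus $E_P$ is the pullback of a bundle $F$ on $C$, with $0\to E\to F\to L^{-1}\to0$. In particular $\Lambda^2F/\Lambda^2E=E\otimes L^{-1}$.

The bundle $E\otimes L^{-1}$ is a nonsplit extension of $\mathcal O$ by $V\otimes L^{-1}$, so it has no nonzero sections. Neither does $T_C\otimes E\otimes L^{-1}$, for degree reasons. By (9), $H^0(\mathcal T\otimes E\otimes L^{-1})=0$. Hence $o(u)$ has nonzero image
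$$\xi_C\in H^1(C,\mathcal G),\qquad\mathcal G=\mathcal T\otimes\Lambda^2F.$$
By (1), $\xi$ is the pullback of $\xi_C$. We suppress pullbacks of $\mathcal G$ from the notation.

The bundle $\mathcal G$ has a filtration whose quotients are line bundles of degree at most $1$. Therefore
$$H^0(C,\mathcal G\otimes K_C^{-m})=0\qquad(m\ge1).\tag{11}$$

**Step 4: the even directions of a frame.** Let $S\to C$ be the flat $\mathbb P^1$-bundle of the projective structure, and let $\Sigma\subset S$ be the developing section. Its normal bundle is $T_C$. Sending a frame to the point of $S$ on which it takes the value $0$ makes $P_{\rm red}$ a principal $\mathbb C^*$-bundle over $S\setminus\Sigma$.

By Serre duality, choose $\sigma_0\in H^0(K_C\otimes\mathcal G^*)$ with $\int_C\langle\sigma_0,\xi_C\rangle\ne0$. Put $\mathcal V=K_S(\Sigma)\otimes\mathcal G^*$. Then
$$\mathcal V(-m\Sigma)|_\Sigma=K_C^{m+1}\otimes\mathcal G^*,$$
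and by (11) this has vanishing $H^1$ for every $m\ge1$.

Since $\Sigma^2<0$, Grauert's criterion gives a contraction $\varpi$ of $\Sigma$ to a point. The theorem on formal functions then gives $R^1\varpi_*\mathcal V(-\Sigma)=0$. For these two theorems see [BHPV, III.2 and I.8]. Hence $\sigma_0$ is the residue of a section $\sigma_1$ of $\mathcal V$ defined near $\Sigma$.

Let $\sigma$ be the wedge product of $\sigma_1$ with the invariant relative 1-form of the $\mathbb C^*$-bundle. It is a holomorphic $\mathcal G^*$-valued 3-form on an open subset of the threefold $P_{\rm red}$. Let $Z\subset P_{\rm red}$ be a unit circle bundle over the boundary of a small tubular neighbourhood of $\Sigma$. It is a closed oriented 4-manifold. Take $U$ to be a relatively compact neighbourhood of $Z$ on which $\sigma$ is defined.

Using Dolbeault representatives, Stokes' theorem and the residue formula give
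$$\int_Z\langle\sigma,\xi\rangle=\pm(2\pi i)^2\int_C\langle\sigma_0,\xi_C\rangle\ne0.$$
The form $\sigma^{\boxtimes k}$ has top holomorphic degree on $U^k$. So pairing with it sends $\bar\partial$-exact forms to $d$-exact forms, and integration over $Z^k$ defines a linear functional on $H^k(U^k,\mathcal G^{\boxtimes k})$. By Fubini's theorem, its value on $\xi\boxtimes\dots\boxtimes\xi$ is nonzero. ∎

Each frame $\phi$ gives a superconformal coordinate $(z|\theta)=\iota^{-1}\phi$ centred at its base point. By relative compactness there is $\varrho>0$ such that, for all frames in $\mathcal U$, this coordinate identifies a neighbourhood of the base point with the disc $|z|<2\varrho$.

### 5.2 Genus two

Fix distinct numbers $x_1=0,x_2,\dots,x_N$ in $|z|<\varrho$, and declare $r$ of them Ramond. Let $p(z)$ be the monic polynomial with simple zeros at the Ramond points. Equip the disc $|z|<2\varrho$, with odd coordinate $\vartheta$, with the distribution generated by
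$$\partial_\vartheta+p(z)\,\vartheta\,\partial_z .$$
It has Ramond punctures at the zeros of $p$. Mark the other points $(x_i|0)$ as Neveu–Schwarz punctures.

Since $r$ is even, $p$ has a square root on the annulus $\varrho<|z|<2\varrho$. There $(z|\theta)=(z|\sqrt p\,\vartheta)$ is a superconformal coordinate. So we may replace the coordinate disc in the family over $\mathcal U$ by this punctured disc. We obtain a morphism $f:\mathcal U\to\mathfrak M_{2,n,r}$. When $r=0$, its image has the parity of $L$, which is arbitrary.

Let $q$ be the map from the reduction of $\mathfrak M_{2,n,r}$ to $\mathcal M_{2,1}$ that keeps only the curve and the point $x_1$. Then $q\circ f_{\rm red}$ is the map of Proposition 4. By (1), $f^*(dq(\omega))=\xi\ne0$. Hence $\omega\neq0$.

### 5.3 Genus at least three

Let $k=\lfloor(g-1)/2\rfloor$ and $g_0=g-2k\ge1$. Fix a split surface $X_0$ of genus $g_0$ carrying all $N$ punctures. Choose $k$ disjoint discs on it, away from the punctures, with superconformal coordinates $(w_i|\psi_i)$.

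For a small constant $\varepsilon\ne0$, sew $k$ independent copies of the framed family to $X_0$, using the identifications $(w_i|\psi_i)=d_\varepsilon\phi_i$ on annuli. This gives
$$f:\mathcal U^k\to\mathfrak M_{g,n,r}.$$
When $r=0$, we reach either component by choosing the parity of $X_0$. Let $\Psi:U^k\to\mathcal M_{g,N}$ be the underlying map to the moduli of pointed curves.

We now enlarge the source of $\Psi$; this involves only ordinary curves. Let $C$ vary in its three-dimensional Kuranishi family, and extend its projective structure over that family. The frames then form a six-dimensional manifold $\widetilde P\supset U$. Let the $N$-pointed curve underlying $X_0$ vary in its Kuranishi family over a ball $Q$, and extend the coordinates $w_i$. The same sewing extends $\Psi$ to a map $\widetilde\Psi$ on a neighbourhood of $U^k$ in $\widetilde P^{\,k}\times Q$. This space has dimension
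$$6k+3g_0-3+N=3g-3+N.$$

For small $\varepsilon$, the map $\widetilde\Psi$ is étale along $U^k$. Indeed, in a local projective coordinate $z_i$, the $i$-th frame is $b_i-\mu_i^2/(z_i-y_i)$. So the sewing equations are
$$(w_i-q_i)(z_i-y_i)=t_i,\qquad q_i=\varepsilon^2b_i,\quad t_i=-\varepsilon^2\mu_i^2 .$$
The moduli of the components, the node positions $y_i,q_i$, and the smoothing parameters $t_i$ are the standard plumbing coordinates. They are étale coordinates on $\overline{\mathcal M}_{g,N}$ near $t=0$ [ACG, Ch. XI]. The substitution $(b_i,\mu_i)\mapsto(q_i,t_i)$ is étale. Since $U$ is relatively compact, one small $\varepsilon$ works on all of $U^k$.

Compose $(d\widetilde\Psi)^{-1}$ with the differentials of the $k$ maps $\widetilde P\to\mathcal M_{2,1}$. This gives a bundle map
$$\Psi^*T_{\mathcal M_{g,N}}\longrightarrow\bigoplus_{i=1}^k\mathrm{pr}_i^*\mathcal T$$
whose composite with $d\Psi$ is the differential of $U^k\to(\mathcal M_{2,1})^k$.

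The primary obstruction of a product is the sum of those of its factors, as one sees from product charts. So by (1), the class $f^*\omega$ maps to $\sum_i\mathrm{pr}_i^*\xi$. The $k$-th power of this sum has component $k!\,\xi\boxtimes\dots\boxtimes\xi$ in the direct summand
$$\mathcal G^{\boxtimes k}\subset\Lambda^k\Big(\bigoplus_i\mathrm{pr}_i^*\mathcal T\Big)\otimes\Lambda^{2k}\Big(\bigoplus_i\mathrm{pr}_i^*F\Big).$$
This is nonzero by Proposition 4. Hence $\omega^k\ne0$, which proves Theorem B. ∎

## 6. Proof of the corollaries

Let $A\subset M_{g,N}$ be an affine open set. We first note that its preimage $X_A$ in supermoduli space is split. The coarse space of $(X_A)_{\rm red}$ is finite over $A$, hence Stein. Taking invariants under finite groups is exact, so Cartan's Theorem B shows that vector bundles on $(X_A)_{\rm red}$ have no higher cohomology. The successive obstructions to splitting lie in $H^1$ of vector bundles [Gr; DW1, §2], so they all vanish. This is the argument of [CGP], with Theorem B of Cartan in place of partitions of unity.

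*Proof of Corollary C.* The lower bounds follow from Lemma 1 and Theorems A and B.

A quasi-projective variety of dimension $d$ is a union of $d+1$ affine open sets. To see this, choose hypersurfaces containing the boundary of a projective closure, each cutting down the dimension of the part not yet covered. This gives $3g-2$ affine open sets for $M_g$ and $3g-1$ for $M_{g,1}$. The forgetful map $M_{g,N}\to M_{g,1}$ is affine, so $3g-1$ sets suffice for all $N\ge1$.

Finally, Fontanari and Pascolutti [FoP] proved that $M_g$ is a union of $g-1$ affine open sets for $2\le g\le5$. ∎

*Proof of Corollary D.* The implications (1)⇒(2)⇒(3) are immediate. Theorems A and B give (3)⇒(4). It is classical that $M_{0,N}$, $M_{1,N}$ and $M_2$ are affine, which is (4)⇒(5). We proved (5)⇒(1) above. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

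[At] M. Atiyah, Riemann surfaces and spin structures, *Ann. Sci. École Norm. Sup.* (4) 4 (1971).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[CDN] M. Corrêa, R. Donagi, S. Noja, Supermoduli spaces are non-projected in every genus $g\ge3$, arXiv:2610.00490.

[CGP] T. Covolo, J. Grabowski, N. Poncin, Splitting theorem for $\mathbb Z_2^n$-supermanifolds, *J. Geom. Phys.* 110 (2016).

[CN] M. Corrêa, S. Noja, Compactified supermoduli space is almost never projected, arXiv:2606.06733.

[DN] R. Donagi, S. Noja, Genus 4 supermoduli space is not projected, arXiv:2608.24996.

[DO] R. Donagi, N. Ott, Supermoduli space with Ramond punctures is not projected, arXiv:2308.07957.

[DW1] R. Donagi, E. Witten, Supermoduli space is not projected, arXiv:1304.7798.

[DW2] R. Donagi, E. Witten, Super Atiyah classes and obstructions to splitting of supermoduli space, arXiv:1404.6257.

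[Fa] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[FKP1] G. Felder, D. Kazhdan, A. Polishchuk, The moduli space of stable supercurves, arXiv:2006.13271.

[FKP2] G. Felder, D. Kazhdan, A. Polishchuk, Regularity of the superstring supermeasure and the superperiod map, arXiv:1905.12805.

[FoP] C. Fontanari, S. Pascolutti, An affine open covering of $\mathcal M_g$ for $g\le5$, arXiv:1103.2646.

[FuP] N. Fullarton, A. Putman, The high-dimensional cohomology of the moduli space of curves with level structures, arXiv:1610.03768.

[Gr] P. Green, On holomorphic graded manifolds, *Proc. Amer. Math. Soc.* 85 (1982).

[Jo] D. Johnson, Spin structures and quadratic forms on surfaces, *J. London Math. Soc.* (2) 22 (1980).

[Ma] Yu. Manin, *Topics in Noncommutative Geometry*, Princeton University Press, 1991.

[Me] G. Mess, Unit tangent bundle subgroups of the mapping class groups, IHÉS preprint, 1990.
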